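\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\mba}{\mathbf a}
\newcommand{\ve}{\varepsilon}
\newcommand{\nm}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of restriction estimates for curves]{A short proof of the restriction estimates for space curves with respect to general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the adjoint restriction estimates of Ham and Lee for nondegenerate and finite type curves with respect to $\alpha$-dimensional measures, on the whole of their range of exponents. No induction on scales is used. At each point an extremal choice of interval bounds the operator by a single $d$-linear product, and these products are estimated by the Hausdorff--Young inequality.
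\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $I=[0,1]$. To a curve $\gamma:I\to\R^d$ and a number $\lambda\ge1$ we associate the operator
\[
T^\gamma_\lambda f(x)=\int_I e^{i\lambda x\cdot\gamma(t)}f(t)\,dt .
\]
Fix $0<\alpha\le d$, and let $\mu$ be a positive Borel measure on $\R^d$ such that
\begin{equation}\label{growth}
\nm\mu:=\sup_{x\in\R^d,\ \rho>0}\rho^{-\alpha}\mu(B(x,\rho))<\infty .
\end{equation}
Our subject is the inequality
\begin{equation}\label{main}
\|T^\gamma_\lambda f\|_{L^q(d\mu)}\le C\nm\mu^{1/q}\lambda^{-\alpha/q}\|f\|_{L^p(I)} .
\end{equation}

\subsection*{\it Nondegenerate curves}
A curve is nondegenerate if its torsion
\[
L_\gamma(t)=\det\big(\gamma'(t),\gamma''(t),\dots,\gamma^{(d)}(t)\big)
\]
has no zero in $I$. For such curves and Lebesgue measure, the sharp range of $p,q$ was found by Zygmund \cite{Z} in the plane, and by Drury \cite{D} in higher dimensions after work of Prestini \cite{P} and Christ \cite{C}. General measures were treated by Ham and Lee \cite{HL}. To state their theorem, let $k\in\{1,\dots,d\}$ be the integer with $d-k<\alpha\le d-k+1$, and put
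\[
\beta=\beta(\alpha)=k\alpha+\frac{(d-k)(d-k+1)}2 .
\]
The exponents $1\le p,q\le\infty$ will be subject to
\begin{equation}\label{range}
q\ge2d,\qquad \frac dq+\frac1p\le1,\qquad q>\beta+1,\qquad \frac\beta q+\frac1p<1 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{HL}}]\label{thm1}
Let $\gamma\in C^{d+1}(I)$ be nondegenerate, and choose $B$ so that $\|\gamma\|_{C^{d+1}(I)}\le B$ and $|L_\gamma|\ge1/B$ on $I$. Assume \eqref{growth} and \eqref{range}. Then \eqref{main} holds for all $f\in L^p(I)$ and $\lambda\ge1$, with $C$ depending only on $d,\alpha,p,q,B$.
\end{theorem}

The sharpness of the last two conditions in \eqref{range} is discussed in \cite{HL,HKL}. The proof in \cite{HL} combines a $d$-linear estimate with the method of Bourgain and Guth \cite{BG}. It passes from $2$-linear up to $d$-linear products through $d-1$ different scales, and closes by an induction on the best constant over a class of curves and measures. Its $d$-linear estimate rests on a total positivity argument going back to Steinig and to Drury and Marshall \cite{DM}. The same scheme is used for the extension of the theorem in \cite{CHL}. Recently Cuenin, Denson and Hickman \cite{CDH} gave a different proof for Lebesgue measure and $p=2$, and applied a simple form of the Bourgain--Guth method to a related Kakeya inequality.

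We keep the $d$-linear estimate and the rescaling of curves and measures from \cite{HL}, but dispense with the decomposition and the induction. Given $x$, we take the interval $J$ which maximizes
\[
|J|^{-\ve}\,\Big|\int_J e^{i\lambda x\cdot\gamma(t)}f(t)\,dt\Big| .
\]
No short subinterval can carry much of this integral, so $d$ separated subintervals each carry a fixed part of it (Lemma \ref{select}). The theorem then follows by summing a geometric series. Total positivity is not needed either, because the change of variables is made only on products of separated intervals, where a mean value argument shows that it is injective.

The extremal choice is borrowed from Wolff's two-ends reduction for the Kakeya problem \cite{W}, in the form explained by Tao \cite{T}. The resulting inequality is of the same kind as those obtained by iterating a broad--narrow inequality through all scales, as in \cite{BG} and \cite{GM}.

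\subsection*{\it Finite type curves}
A smooth curve is of finite type if, for every $t\in I$, the vectors $\gamma^{(n)}(t)$, $n\ge1$, span $\R^d$. The torsion may now vanish, and this is compensated by the weight
\[
w(t)=|L_\gamma(t)|^{1/\beta}.
\]
For $\alpha=d$ the measure $w\,dt$ is affine arclength; see \cite{DM,BOS,DeM} for estimates with respect to Lebesgue measure.

\begin{theorem}[{\cite{HL}}]\label{thm2}
Let $\gamma\in C^\infty(I)$ be of finite type, and assume \eqref{growth} and \eqref{range}. Then, for $\lambda\ge1$,
\[
\|T^\gamma_\lambda(fw)\|_{L^q(d\mu)}\le C\nm\mu^{1/q}\lambda^{-\alpha/q}\|f\|_{L^p(w\,dt)},
\]
with $C$ depending only on $\gamma,\alpha,p,q$.
\end{theorem}

Section 2 contains the proof of Theorem \ref{thm1}. In Section 3 we deduce Theorem \ref{thm2} by a condensed version of the dyadic argument in \cite{HL}. None of the results mentioned above is used in the proofs.

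\section{Proof of Theorem \ref{thm1}}

The case $q=\infty$ is trivial, so let $q<\infty$. We write $T^\gamma=T_1^\gamma$, $f_J=f\chi_J$ and $1/p'=1-1/p$. An integer $K\ge2$ will be fixed at the end in terms of $d,\alpha,p,q$. Implicit constants depend only on $d,\alpha,p,q,B,K$. For $\mba=(a_1,\dots,a_d)$ and $0<h\le1$ put
\[
D_h^\mba=\diag(h^{a_1},\dots,h^{a_d}),\qquad D_h=\diag(h,h^2,\dots,h^d).
\]

\subsection*{\it Normalization of curves}
Given $J=[\tau,\tau+h]\subset I$, let $M$ be the matrix with columns $\gamma'(\tau),\dots,\gamma^{(d)}(\tau)$. By Cramer's rule $\|M^{-1}\|\lesssim1$. Define
\[
\eta(s)=(MD_h)^{-1}\big(\gamma(\tau+hs)-\gamma(\tau)\big),\qquad s\in I .
\]

\begin{lemma}\label{curve}
There is a number $h_0=K^{-n_0}$, with $n_0\in\mathbb N$ depending only on $d,B,K$, such that the following holds for $h\le h_0$. We have $|\eta|\lesssim1$ on $I$, and
\begin{equation}\label{det}
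\det\big(\eta'(s_1),\dots,\eta'(s_d)\big)\gtrsim1
\end{equation}
for all $s_1,\dots,s_d\in I$ with $s_{i+1}-s_i\ge1/K$.
\end{lemma}

\begin{proof}
Let $v(s)=(1,s,\dots,s^{d-1}/(d-1)!)$. Taylor's formula gives
\[
h\gamma'(\tau+hs)=MD_hv(s)+O(h^{d+1}),
\]
so $\eta'=v+O(h)$. As $\eta(0)=0$, the first claim follows. By Vandermonde's identity the determinant in \eqref{det} is $c_d\prod_{i<j}(s_j-s_i)+O(h)$ with $c_d>0$, which gives the second.
\end{proof}

\subsection*{\it Rescaling of measures}
For an invertible matrix $A$, let $A_*\mu$ be the image of $\mu$ under $x\mapsto Ax$. The preimage of a ball of radius $\rho$ lies in a ball of radius $\|A^{-1}\|\rho$, so
\begin{equation}\label{linear}
\nm{A_*\mu}\le\|A^{-1}\|^\alpha\nm\mu .
\end{equation}
Since $T_\lambda^\gamma f(x)=T^\gamma f(\lambda x)$, the choice $A=\lambda\,\mathrm{Id}$ reduces both theorems to the case $\lambda=1$. For anisotropic dilations we use the covering argument of \cite{HL}.

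\begin{lemma}\label{measure}
Let $a_i\ge i$ for each $i$, and put $N=\sum_i(a_i-i)$. Then
\[
\nm{(D_h^\mba)_*\mu}\lesssim h^{-\beta-N}\nm\mu,\qquad 0<h\le1 .
\]
\end{lemma}

\begin{proof}
The preimage under $D_h^\mba$ of a ball of radius $\rho$ lies in a box with sides $2\rho h^{-a_i}$. This box is covered by $O(h^{-m})$ cubes of side $2\rho h^{-k}$, where
\[
m=\sum_i(a_i-k)_+\le N+\sum_i(i-k)_+=N+\beta-k\alpha .
\]
Each cube has measure $O(\nm\mu\rho^\alpha h^{-k\alpha})$.
\end{proof}

\subsection*{\it The $d$-linear estimate}
Let $\mathcal D$ be the family of intervals
\[
[jK^{-n},(j+1)K^{-n}]\subset I,\qquad j,n\in\mathbb Z,\quad n\ge n_0 .
\]
Each $J\in\mathcal D$ contains $K$ intervals of $\mathcal D$ of length $|J|/K$, which we call its children. The children are closed, so two disjoint ones are at distance at least $|J|/K$.

\begin{proposition}\label{multi}
If $J_1,\dots,J_d$ are disjoint children of $J\in\mathcal D$, then
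\[
\int\prod_{i=1}^d|T^\gamma f_{J_i}|^{q/d}\,d\mu\lesssim\nm\mu\,|J|^{q/p'-\beta}\,\|f_J\|_p^q .
\]
\end{proposition}

\begin{proof}
Put $r=q/d$. The first two conditions in \eqref{range} say that $r\ge2$ and $r'\le p$. Write $J=[\tau,\tau+h]$, number the $J_i$ from left to right, and set
\[
I_i=(J_i-\tau)/h,\qquad g(s)=hf(\tau+hs),\qquad \nu=(D_hM^t)_*\mu .
\]
Then $\|g\|_{L^p(I)}=h^{1/p'}\|f_J\|_p$, and $\nm\nu\lesssim h^{-\beta}\nm\mu$ by \eqref{linear} and Lemma \ref{measure}. Also $|T^\gamma f_{J_i}(x)|=|T^\eta g_{I_i}(D_hM^tx)|$. So, with $U=\prod_iT^\eta g_{I_i}$, it suffices to prove
\begin{equation}\label{unit}
\int|U|^r\,d\nu\lesssim\nm\nu\,\|g\|_{L^p(I)}^q .
\end{equation}

Define $\Gamma(s)=\eta(s_1)+\dots+\eta(s_d)$ on $P=I_1\times\dots\times I_d$. By \eqref{det}, $\det\Gamma'\gtrsim1$ on $P$. For $s,\tilde s\in P$ we have
\[
\Gamma(s)-\Gamma(\tilde s)=\sum_{i=1}^d(s_i-\tilde s_i)V_i,\qquad
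V_i=\int_0^1\eta'\big(\tilde s_i+u_i(s_i-\tilde s_i)\big)\,du_i .
\]
By multilinearity $\det(V_1,\dots,V_d)$ is an average of values of $\det\Gamma'$ on $P$, and is therefore positive. Hence $\Gamma$ is injective. Changing variables, we get
\[
U(y)=\int_{\Gamma(P)}e^{iy\cdot\xi}G(\xi)\,d\xi,\qquad
G(\Gamma(s))=\frac{g(s_1)\cdots g(s_d)}{\det\Gamma'(s)} .
\]
The Hausdorff--Young inequality and the reverse change of variables give
\[
\|U\|_{L^r(\R^d)}\lesssim\|G\|_{L^{r'}(\Gamma(P))}\lesssim\|g\|_{L^{r'}(I)}^d\le\|g\|_{L^p(I)}^d .
\]

Finally, $\Gamma(P)$ lies in a fixed ball. If $\phi$ is a Schwartz function with $\widehat\phi=1$ on that ball, then $U=U*\phi$, and so $|U|^r\lesssim|U|^r*|\phi|$ by H\"older's inequality. Splitting $\R^d$ into unit cubes, we see that $\int|\phi(y-z)|\,d\nu(y)\lesssim\nm\nu$ for every $z$. Thus $\int|U|^r\,d\nu\lesssim\nm\nu\|U\|_{L^r(\R^d)}^r$, and \eqref{unit} follows.
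\end{proof}

\subsection*{\it Choice of an extremal interval}
The next lemma takes us from the linear operator to a $d$-linear product in one step.

\begin{lemma}\label{select}
Let $0<\ve<1/p'$ and $K^\ve\ge4d$. For every $F\in L^p(I)$ there are an interval $J\in\mathcal D$ and disjoint children $J_1,\dots,J_d$ of $J$ such that
\[
\Big|\int_IF\Big|\le\frac{2K}{h_0}\,|J|^{-\ve}\,\Big|\int_{J_i}F\Big|,\qquad i=1,\dots,d .
\]
\end{lemma}

\begin{proof}
Write $m(J)=|\int_JF|$. Since $|J|^{-\ve}m(J)\le|J|^{1/p'-\ve}\|F\|_p$ tends to zero with $|J|$, some $J\in\mathcal D$ maximizes $|J|^{-\ve}m(J)$. Comparing $J$ with the $1/h_0$ intervals of length $h_0$, and then with any child $J'$ of $J$, we obtain
\[
m(I)\le h_0^{-1}|J|^{-\ve}m(J),\qquad m(J')\le K^{-\ve}m(J)\le\frac{m(J)}{4d}.
\]
Call $J'$ large if $m(J')\ge m(J)/(2K)$. We have $\sum_{J'}m(J')\ge m(J)$, and the children which are not large contribute at most $m(J)/2$ to this sum. Hence at least $2d$ children are large. (If $m(J)=0$, all $K\ge4d$ of them are.) Going from left to right and keeping every second one, we get $d$ disjoint large children.
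\end{proof}

\subsection*{\it Proof of Theorem \ref{thm1}}
We may assume $p\le q$. Indeed, \eqref{range} remains true when $p$ is replaced by $q$, and $\|f\|_q\le\|f\|_p$ if $p>q$. Put
\[
\ve=\frac12\Big(\frac1{p'}-\frac\beta q\Big)>0,
\]
and let $K$ be the least integer with $K^\ve\ge4d$. Lemma \ref{select}, applied to $F(t)=e^{ix\cdot\gamma(t)}f(t)$, shows that for every $x$
\[
|T^\gamma f(x)|^q\lesssim\sum_{J\in\mathcal D}|J|^{-\ve q}\sum_{J_1,\dots,J_d}\ \prod_{i=1}^d|T^\gamma f_{J_i}(x)|^{q/d}.
\]
The inner sum runs over the $d$-tuples of disjoint children of $J$, and has at most $K^d$ terms. We integrate and use Proposition \ref{multi}. Since $q/p'-\beta=2\ve q$ and $q\ge p$,
\[
\int|T^\gamma f|^q\,d\mu\lesssim\nm\mu\sum_{n\ge n_0}K^{-n\ve q}\sum_{|J|=K^{-n}}\|f_J\|_p^q\lesssim\nm\mu\,\|f\|_p^q .
\]
This is \eqref{main} for $\lambda=1$, which suffices. \qed

\begin{rmk}
The derivative of order $d+1$ was used only for the Taylor remainder in Lemma \ref{curve}. For a nondegenerate $\gamma\in C^d(I)$ this remainder is $o(h^d)$, uniformly in $\tau$ and $s$, so $\eta'=v+o(1)$. Thus \eqref{main} also holds for such curves, with a constant which depends on $\gamma$.
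\end{rmk}

\section{Proof of Theorem \ref{thm2}; finite type curves}

Again we take $\lambda=1$. Implicit constants now depend on $\gamma,\alpha,p,q$.

\subsection*{\it Normalization at a point}
By compactness it is enough to treat $f$ supported in a small one-sided neighborhood of a given point of $I$. After a translation and possibly a reflection of the parameter, this neighborhood is $[0,\delta]$, with $\delta>0$ as small as we wish. We may also assume $\gamma(0)=0$.

Let $a_i$ be the least $n$ for which $\gamma'(0),\dots,\gamma^{(n)}(0)$ span a space of dimension $i$. Then $1\le a_1<\dots<a_d$, and the vectors $\gamma^{(a_i)}(0)$ form a basis. Applying an invertible linear map to $\gamma$ multiplies $w$ by a constant, and by \eqref{linear} it affects only the constant in the theorem. So we may assume $\gamma^{(a_i)}(0)=e_i$. The $i$-th coordinate of $\gamma$ then vanishes to order $a_i$ at the origin, that is,
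\[
\gamma_i(t)=t^{a_i}\varphi_i(t),\qquad \varphi_i\in C^\infty,\quad \varphi_i(0)=1/a_i! .
\]

Put $\mba=(a_1,\dots,a_d)$ and $N=\sum_i(a_i-i)$, and consider the curves
\[
\eta_h(s)=(D_h^\mba)^{-1}\gamma\big(h(1+s)\big),\qquad s\in I .
\]
As $h\to0$ they converge in $C^{d+1}(I)$ to the curve with coordinates $(1+s)^{a_i}/a_i!$. By Vandermonde's identity the torsion of this limit is
\[
(1+s)^N\prod_i\frac1{(a_i-1)!}\prod_{i<j}(a_j-a_i)>0 .
\]
Hence, if $\delta$ is small, Theorem \ref{thm1} applies to all the curves $\eta_h$, $0<h\le\delta/2$, with one value of $B$. Moreover $L_\gamma(h(1+s))=h^NL_{\eta_h}(s)$, so
\begin{equation}\label{weight}
w\sim h^{N/\beta}\quad\text{on }[h,2h].
\end{equation}

\subsection*{\it Summation of the dyadic pieces}
Let $g(s)=h\,(fw)(h(1+s))$. Then
\[
T^\gamma\big(fw\chi_{[h,2h]}\big)(x)=T^{\eta_h}g(D_h^\mba x),
\]
and \eqref{weight} gives
\[
\|g\|_{L^p(I)}=h^{1/p'}\|fw\|_{L^p([h,2h])}\lesssim h^{(1+N/\beta)/p'}\|f\|_{L^p(w\,dt)} .
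\]
We apply Theorem \ref{thm1} to the curve $\eta_h$ and the measure $(D_h^\mba)_*\mu$. By Lemma \ref{measure},
\[
\big\|T^\gamma\big(fw\chi_{[h,2h]}\big)\big\|_{L^q(d\mu)}
\lesssim\nm\mu^{1/q}\,h^{(1+N/\beta)(1/p'-\beta/q)}\,\|f\|_{L^p(w\,dt)} .
\]
The exponent of $h$ is positive by \eqref{range}. Summing over $h=2^{-n}\delta$, $n\ge1$, proves the theorem. \qed

\end{document}
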